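\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}
\title{A square-root bound on the number of preserved Lyapunov modes,\\ and exact exponents from the modes, for hard disk systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the tangent dynamics of $N$ hard disks in a narrow channel cannot preserve the transverse Lyapunov modes beyond a mode number of order $\sqrt{N}\ln^{3/2}N$, at any density. Earlier estimates for this system put the threshold at a fixed fraction of $N$. For small wave numbers $k$ above our threshold, with probability tending to one, no solution of the tangent dynamics stays near the mode for a time of order $k^{-2}\ln^{3/2}N$. The same holds for pairs of LP modes that grow at a rate of order $k$. We also give an exact inside-out Gram-Schmidt formula for every positive exponent in terms of the Lyapunov vectors, whatever their shape. It shows that the estimate of Chung, Truant and Morriss, summed from the bottom of the spectrum, is a lower bound.
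\end{abstract}
\maketitle

The Lyapunov exponents of a chaotic system are the rates at which small displacements of a trajectory grow or decay. In a fluid the exponents nearest to zero are of special interest, because they act on hydrodynamic time scales. Simulations of hard disks show that these exponents form steps. The associated vectors, the Lyapunov modes, are sinusoidal modulations of the vectors generated by the symmetries of the system \cite{EFPZ}. The structure is simplest in a narrow channel \cite{TM}, where each mode number $n$ has one transverse ($T$) mode and a pair of longitudinal and momentum proportional ($LP$) modes. Similar shapes are seen in the Gram-Schmidt vectors and in the covariant vectors \cite{BP,M12}.

Approximate theories of the modes have been based on kinetic equations \cite{MM,WB} and on random matrices \cite{EG}. Chung, Truant and Morriss \cite{CTM} worked directly with the hard disk dynamics. They showed that one collision preserves a mode up to an error proportional to its wave number $k$. They assumed that this error can be dropped below a fixed threshold in $k$, and then obtained approximate exponents from the shapes of the modes. In this picture the largest preserved mode number $n_{max}$ is proportional to $N$. Simulations with $100$ to $200$ disks were later taken to support this, although the size of the step region was described as unexplained \cite{M12}. For their random matrix model, on the other hand, Eckmann and Gat \cite{EG} expected of order $\sqrt N$ modes, partly by analogy with disordered harmonic chains \cite{MI}. We know of no earlier proof of a bound of this kind for hard disks.

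Here we prove $n_{max}=O(\sqrt N\ln^{3/2}N)$ for the exact tangent dynamics, with no assumption of ergodicity or molecular chaos. We then obtain the exponents from the vectors in a way that needs neither a sinusoidal shape nor its preservation.

The mechanism behind the bound is simple. The temperature of $R$ consecutive disks fluctuates by a relative amount $R^{-1/2}$, and most of these disks are unaffected by the rest of the system for a time of almost $R$. A mode growing at a rate of order $k$ therefore gains an extra factor of roughly $\exp(\pm k\sqrt R)$ in this region. It cannot keep its shape if there is room for $R\gg k^{-2}$. This is an argument of Imry-Ma type \cite{IM}, which we make rigorous by means of the symplectic form.

We consider the quasi-one-dimensional system of Ref.~\cite{CTM}. There are $N$ disks of unit mass and diameter, with centres confined to $0\le x\le L$ by hard walls. The $y$ direction has period $1<L_y<\sqrt3$. Every gap $x_{j+1}-x_j$ then exceeds $1/2$, and only neighbours collide. The ratio $L/N$ is fixed at any value above close packing, and $N$ is large. The initial state is canonical at unit temperature, so the velocities $v_j$ are independent standard Gaussian vectors, independent of the positions. We ignore the null set of singular trajectories. The letters $c$ and $C$ denote positive constants, independent of $N$ and $n$, whose values may change from line to line.

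Write a tangent vector as $(\xi,\eta)=(\delta q,\delta p)$. By a {\it solution} we mean a nonzero tangent vector evolved by the exact linearised dynamics. Every covariant Lyapunov vector gives a solution. In free flight $\dot\xi=\eta$ and $\dot\eta=0$, and a wall reverses the $x$ components of $\xi_j$ and $\eta_j$.

At a collision of $i$ with $j=i+1$, let $\nu$ be the unit vector from $i$ to $j$. Let $w^\mp$ be $v_j-v_i$ before and after the collision, and let $I=\nu\cdot w^+>0$ be the impulse. The sums $\xi_i+\xi_j$ and $\eta_i+\eta_j$ do not change, while
\begin{equation}\label{coll}
\begin{split}
\xi_j^\pm-\xi_i^\pm&=\alpha w^\pm+\beta J\nu,\\
\eta_j^+-\eta_i^+&=(1-2\nu\nu^T)(\eta_j^--\eta_i^-)+2\beta Jw^+ .
\end{split}
\end{equation}
Here $J$ is the rotation by $\pi/2$. The incoming data define $\alpha$ and $\beta$: the collision time shifts by $-\alpha$ and the normal by $\beta J\nu$. The second line is the variation of $w^+=(1-2\nu\nu^T)w^-$.

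Consider sums over the colliding pair. By Eq.~(\ref{coll}), the sums of $\xi$, $\eta$, $|\xi|^2$, $v\cdot\xi$ and $v\cdot\eta$ are continuous. So is the sum of $\xi'\cdot\eta-\xi\cdot\eta'$ for two solutions. The sum of $Jv\cdot\xi$ jumps by $I\beta$, and that of $\xi\cdot\eta$ by $I\beta^2$. For the whole system this gives the familiar monotonicity of dispersing billiards \cite{S70},
\begin{equation}\label{energy}
de:=d(\xi\cdot\eta)=|\eta|^2dt+\sum_{\rm coll}I\beta^2\,\delta(t-t_{\rm coll})\,dt\ \ge0 .
\end{equation}
Thus $F=|\xi|^2$ is convex in time. We call $r=\xi\cdot\eta/|\xi|^2=d\ln|\xi|/dt$ the local exponent.

With $k=n\pi/L$, the position parts of the modes are built from
\begin{equation}\label{waves}
\begin{split}
Z^T_j&=N^{-1/2}\cos(kx_j)\,e_y,\\
Z^L_j&=N^{-1/2}\sin(kx_j)\,e_x,\\
Z^P_j&=N^{-1/2}\cos(kx_j)\,v_j .
\end{split}
\end{equation}
The mode space $M(t)$ is the line spanned by $Z^T$, or the plane spanned by $Z^L$ and $Z^P$. Its dimension is denoted by $m$. A solution is {\it $\theta$-close} if ${\rm dist}(\xi,M)\le\theta|\xi|$. Nothing is required of the shape of $\eta$.

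We say that the $T$ mode is {\it preserved} on a time interval if some solution is $\theta$-close throughout the interval. For a fixed $\kappa>0$, we say that the $LP$ pair is preserved if there is a two-dimensional space of solutions, all of which are $\theta$-close and have $r\ge\kappa k$ throughout. The solutions may be chosen with full knowledge of the past and the future. Our main result is the following.

{\it There are positive constants $\theta$, $k_0$, $c$ and $C$, depending only on $L/N$, $L_y$ and, in the $LP$ case, $\kappa$, with the following property. For $0<k\le k_0$, the probability that the $n$th $T$ mode, or the $n$th $LP$ pair, is preserved on a given interval of length}
\begin{equation}\label{life}
t_n=Ck^{-2}\ln^{3/2}N
\end{equation}
{\it is in each case at most}
\begin{equation}\label{main}
4\exp\Big(-\frac{c\,n^2}{N\ln^3N}\Big)+N^{-9}.
\end{equation}

The proof has four steps. We list some properties of typical trajectories, bound the local exponent of a mode, compare modes on two trajectories, and finally rescale the velocities.

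For the first step, call a trajectory {\it regular} if the following hold for $|t|\le N$.

(R1) All speeds are at most $1/\tau$, where $\tau=c(\ln N)^{-1/2}$.

(R2) Among any $b=\lceil C\ln N\rceil$ consecutive gaps, one exceeds $3$.

(R3) At least $3N/4$ disks have both $|v_{xj}|\ge1/10$ and $|v_{yj}|\ge1/10$.

(R4) There are Lipschitz functions $X_j(t)$, equal for the two partners at each collision and equal to $x_j$ when $j$ hits a wall, such that
\begin{equation}\label{R4}
\sum_j\big[(1+|v_j|)(1+|X_j-x_j|+|\dot X_j|)\big]^4\le CN .
\end{equation}

{\it With probability at least $1-N^{-10}$ the trajectory is regular, and so are its time reverse and its speed-ups by all factors between $1$ and $2$.} It is enough to check (R1)--(R4) on the original trajectory for $|t|\le 2N$, and then adjust the constants.

Call the relative position of two neighbours, or of an end disk and its wall, a bond. The bonds are distributed as independent variables, each with density proportional to $e^{-P\times{\rm gap}}$ on its allowed set, conditioned on the total length. Choose $P$ so that the mean gap between neighbours is $L/N$. By the local limit theorem, the density of the total length at $L$ is at least $cN^{-1/2}$, and the density of a sum of $N/3$ or more gaps is at most $CN^{-1/2}$. Hence any $2N/3$ bonds have a joint density at most $C$ times the product density.

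In particular, a given pair collides at a bounded mean rate, with Maxwellian velocities weighted by the normal relative speed. The same is true at the walls. Velocities change only at collisions. By stationarity and the Schwarz inequality, a set of velocities of Maxwell probability $\epsilon_1$ is therefore visited during $|t|\le2N$ with probability at most $CN^2\sqrt{\epsilon_1}$. This gives (R1) and (R3). At each multiple of $\tau$, every $b$ consecutive gaps include one longer than $5$, except with probability $CNe^{-cb}$. A gap changes by at most $2$ in time $\tau$, so (R2) follows.

For (R4), group the disks into the {\it clusters} linked by the collisions of a time interval. If $f_j(s)$ is constant on each cluster of $[s,s+h]$, then
\begin{equation}\label{smooth}
\bar f_j(t)=\frac1h\int_{t-h}^tf_j(s)\,ds
\end{equation}
is the same for both partners of a collision at time $t$. Its derivative is $[f_j(t)-f_j(t-h)]/h$. Take $h=1$. Let $f_j(s)$ be the $x$ coordinate at time $s$ of the leftmost disk in the cluster of $j$, or the position of the wall if the cluster hits one. Put $X_j=\bar f_j$.

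Fix an integer $u$, and let $D_j$ be the supremum over $[u,u+1]$ of the bracket in Eq.~(\ref{R4}). We isolate $j$ by long gaps, as in Sinai's cluster dynamics \cite{S72}. Let $C\le\ell\le N^{1/100}$. In the product measure a gap exceeds $c\ln\ell$ with probability at least $\ell^{-1/2}$. Except with probability $Ce^{-\sqrt\ell}$, there is thus such a gap, or a wall, within $\ell$ labels on each side of $j$ at time $u$. Except with probability $C\ell e^{-c\ln^2\ell}$, no disk within $\ell+1$ labels of $j$ is fast enough to close such a gap during $[u-1,u+2]$. The disks between the nearest such gaps then move as an isolated system, and $D_j\le\ell^2$. In particular their clusters do not meet both walls.

Take first $\ell=\lfloor N^{1/100}\rfloor$. Outside an event less likely than any power of $N$, $D_j$ equals a function $D'_j\le N^{1/50}$ of the bonds and velocities within $\ell+1$ labels of $j$. The smaller values of $\ell$ show that $(D_j')^4$ has bounded mean. Now sum $(D_j')^4$ over the left or the right half of the system. In the product measure this sum splits into $O(\ell)$ sums of independent terms. By Hoeffding's inequality it is within $N$ of a constant, except with probability $e^{-\sqrt N}$. The density bound carries this over to the true measure, where the mean is at most $CN$. So the constant is at most $CN$, and a union bound over $u$ proves (R4).

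Regularity also controls the waves (\ref{waves}). The set where $|\cos kx|<a$ consists of $n$ intervals of length at most $\pi a/k$. It holds at most $2aL+n$ disks, which is less than $N/2$ for small $a$ and $k$. The sine is treated in the same way. With (R3), this gives
\begin{equation}\label{nondeg}
\sum_j\cos^2(kx_j)\,v_{xj}^2\ge cN ,
\end{equation}
and likewise for $v_{yj}$. Hence $|Z^T|$, $|Z^L|$ and the norm of the $y$ part of $Z^P$ are at least $c$, and the norm of a vector in $M$ is comparable to the norm of its coefficients. By Eq.~(\ref{R4}), the part of a unit vector of $M$ carried by any $\varepsilon N$ disks has norm at most $C\varepsilon^{1/4}$.

The second step shows that the shape of a mode controls its growth. {\it Let $\theta$ and $k$ be small. On a regular trajectory, suppose that a solution is $\theta$-close, with $|\xi|$ nondecreasing, on $[t-C/k,t+C/k]\subset[-N,N]$. Then}
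\begin{equation}\label{rates}
r(t)\le Ck,\quad\mbox{\it and in the $T$ case}\quad r(t)\ge ck .
\end{equation}

Let $\psi(s)=h-|s-t|$ on $[t-h,t+h]$. As $\dot F\ge0$, integration of Eq.~(\ref{energy}) by parts gives
\begin{equation}\label{cacc}
\int\psi^2de=-\int\psi\dot\psi\dot F\,ds\le hF(t+h).
\end{equation}
Let $\tilde Z$ be one of the waves spanning $M$, with $X_j$ in place of $x_j$. By (R4), $|\tilde Z-Z|\le Ck$, and $|\dot{\tilde Z}|\le Ck$ between collisions. Both $a=\tilde Z\cdot\xi$ and $\tilde Z\cdot\eta$ are continuous at collisions, because the partners have the same $X_j$. They are also continuous at the walls, where $\sin kX_j=0$. We have $\dot a=\tilde Z\cdot\eta+\dot{\tilde Z}\cdot\xi$, and the derivative of $\tilde Z\cdot\eta$ is $\dot{\tilde Z}\cdot\eta$. Therefore
\begin{equation}
a(t+h)-2a(t)+a(t-h)=\int\dot{\tilde Z}\cdot(\psi\eta-\dot\psi\xi)\,ds .
\end{equation}
By Eq.~(\ref{cacc}) the right side is at most $Ckh|\xi(t+h)|$ in magnitude. By closeness, one of the waves has $|a(t+h)|\ge c|\xi(t+h)|$. Taking $kh$ to be a small constant, we get $F(t+h)\le CF(t)$. Convexity gives $\dot F(t)\le F(t+h)/h$, which is the upper bound in Eq.~(\ref{rates}).

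The lower bound rests on the positivity of the momentum flux. For a function $g$ with $0\le g'\le1$, put $S=N^{-1}\sum_j[g(X_j)-g(x_j)]v_{xj}$. Then $|S|\le C$, and $S$ is continuous at the walls. Differentiation gives the virial identity
\begin{multline}\label{virial}
\sum_jg'(X_j)\dot X_jv_{xj}=N\dot S+\sum_jg'(x_j)v_{xj}^2\\
+\sum_{\rm coll}I\nu_x[g(x_{i+1})-g(x_i)]\,\delta(t-t_{\rm coll}),
\end{multline}
where $\dot S$ includes the jumps. Take first $g'=1$. Since $x_{i+1}-x_i=\nu_x>1/2$ at a collision, the impulses in an interval of length $2h\ge1$ add up to at most $CNh$. Next take $g'=\cos^2kx$, and define $Y_j=N^{-1/2}\sin(kX_j)Jv_j$. With $\dot Y$ the derivative between collisions, Eqs.~(\ref{virial}) and (\ref{nondeg}) give
\begin{equation}\label{flux}
\dot Y\cdot\tilde Z^T\ge k(\dot S+c).
\end{equation}

Suppose that $|\xi(t+h)|=1$ and $|\xi(t-h)|\ge1/2$. The product $Y\cdot\xi$ jumps by $N^{-1/2}\sin(kX_i)I\beta$ at a collision, and is continuous at the walls. Thus
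\begin{multline}\label{rot}
\int\psi\,\dot Y\cdot\xi\,ds=-\int Y\cdot(\dot\psi\xi+\psi\eta)\,ds\\
-N^{-1/2}\sum_{\rm coll}\psi\sin(kX_i)I\beta\ \le\ Ch .
\end{multline}
Here we used the Schwarz inequality, Eq.~(\ref{cacc}) and the bound on the impulses.

On the other hand, $\tilde Z^T\cdot\xi$ is continuous and nonzero, so we may take it to be positive. Then $\xi=\gamma\tilde Z^T+O(\theta+k)$, where $\gamma=|\xi|/|\tilde Z^T|$ lies between $c$ and $C$ and has total variation at most $C(1+kh)$. Insert Eq.~(\ref{flux}) and integrate the term $\psi\gamma\dot S$ by parts. The left side of Eq.~(\ref{rot}) is then at least
\begin{equation}
ckh^2-Ckh(1+kh)-C(\theta+k)kh^2 .
\end{equation}
For small $\theta$ and $k$ this forces $kh\le C$. So if $kh$ is a larger constant, $|\xi|$ must more than double between $t-h$ and $t+h$. Convexity then gives $r(t+h)\ge3/(16h)$, which completes the proof of Eq.~(\ref{rates}). From now on, in the $T$ case, $\kappa$ denotes the constant in this lower bound.

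The third step shows that the growth of a mode is almost unchanged when a small fraction of the initial state is altered in large blocks. Fix a time $t_0$ with $4/k\le t_0\le N/3$, and a small $\varepsilon>0$. Put
\begin{equation}\label{scales}
V=b/\tau\asymp\ln^{3/2}N,\qquad R=\lceil Vt_0/\varepsilon\rceil .
\end{equation}
Suppose that $R\le N$, and divide the disks into $B=\lfloor N/R\rfloor$ consecutive blocks of $R$ to $2R$ disks. For a space $E$ of solutions, let ${\rm vol}_E(t)$ be the volume spanned by the position parts of a fixed basis, and let
\begin{equation}
G(E)=\ln\frac{{\rm vol}_E(t_0)}{{\rm vol}_E(-t_0)} .
\end{equation}

{\it Take two regular trajectories which at $t=0$ have the same positions, and the same velocities in all but $2\varepsilon B$ blocks. Let them carry $m$-dimensional spaces $E$ and $E'$ of solutions that are $\theta$-close for $|t|\le t_0$. Suppose that on this interval $\kappa k\le r\le Ck$ on $E$, and $\kappa k\le-r\le Ck$ on $E'$. If $\theta$ and $\varepsilon$ are small enough, then}
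\begin{equation}\label{compare}
G(E)+G(E')\le C_1 ,
\end{equation}
{\it where $C_1$ and the required smallness do not depend on $t_0$, $k$ or $N$.}

Suppose that the two trajectories agree at some time on a range of disks. By (R2) there is a gap longer than $3$ within $b$ labels of each end of the range. By (R1) neither gap closes within time $\tau$ on either trajectory, so the disks between them continue to agree. By iteration, the trajectories coincide for $|t|\le t_0+\tau$ on all disks more than $2Vt_0$ labels inside a common block.

Let $\chi(j)$ vanish on the differing blocks and within $3Vt_0$ of the ends of every block. In the common blocks let it rise linearly to $1$ at distance $4Vt_0$ from the ends. Define $\phi_j(t)$ by Eq.~(\ref{smooth}) on the first trajectory, with $h=\tau$ and with $f_j$ the value of $\chi$ at the leftmost disk of the cluster. These clusters have at most $b$ disks, so $|\dot\phi_j|\le b/(\tau Vt_0)=1/t_0$. Moreover, $\phi_j=1$ for all but $14\varepsilon N$ disks, and $\phi_j\ne0$ only where the trajectories coincide.

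We can therefore pair solutions on the two different trajectories by
\begin{equation}\label{pair}
W=\sum_j\phi_j\,(\xi'_j\cdot\eta_j-\xi_j\cdot\eta'_j).
\end{equation}
Every collision that contributes is common to both trajectories, and its partners have the same $\phi_j$. So $W$ is continuous, and
\begin{equation}\label{leak}
|\dot W|\le\big(|\xi'||\eta|+|\xi||\eta'|\big)/t_0 .
\end{equation}

Cut $[-t_0,t_0]$ into intervals with lengths between $1/k$ and $2/k$. On each of them $|\xi|$ changes by a bounded factor, and Eq.~(\ref{energy}) gives $\int|\eta|^2dt\le Ck|\xi|^2$. Apply this to bases of $E$ and $E'$ whose position parts are orthonormal at the start of the interval. It follows that each interval contains a {\it good time}, at which $|\eta|\le Ck|\xi|$ for all solutions in both spaces.

At a good time take a solution in $E'$ with $|\xi'|=1$. Then $\xi'$ is within $\theta$ of a combination of the waves (\ref{waves}). The same combination on the first trajectory differs from it only on disks with $\phi_j\neq1$, and so by at most $C\varepsilon^{1/4}$. As $\dim E=\dim M$, this combination is within $C\theta$ of the position part $\xi$ of some solution in $E$. Thus $\xi$, $\xi'$, $\phi\xi$ and $\phi\xi'$ are all within $C(\theta+\varepsilon^{1/4})$ of each other, and
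\begin{equation}\label{coercive}
W\ge\xi\cdot\eta-\xi'\cdot\eta'-C(\theta+\varepsilon^{1/4})k\ge\kappa k .
\end{equation}
Regard $W$ as an $m\times m$ matrix in bases with orthonormal position parts. By Eq.~(\ref{coercive}), all its singular values lie between $ck$ and $Ck$. In fixed bases of solutions, $|\det W|$ is therefore comparable to $k^m{\rm vol}_E{\rm vol}_{E'}$ at every good time.

From one good time to the next, in bases orthonormal at the first, $W$ changes by at most $C/t_0$ by Eq.~(\ref{leak}). Hence $\ln|\det W|$ increases by at most $C/(kt_0)$. There are at most $2kt_0$ intervals, so the total increase is bounded. The first and last good times are within $2/k$ of $\mp t_0$, and Eq.~(\ref{compare}) follows.

The last step uses an exact symmetry of hard disks. Multiplying all velocities by $s$ gives the same path traversed $s$ times as fast. It turns a solution into $(\xi(st),s\eta(st))$, and the mode space into $M(st)$. We use $s=-1$ and $s=1+\sigma$, where
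\begin{equation}
\sigma=\varepsilon/\sqrt{2R},\qquad t_0=C_2V/k^2 .
\end{equation}
With $\theta$ and $\varepsilon$ fixed as above, we choose $C_2$ so large that
\begin{equation}\label{gain}
2\kappa k\sigma t_0\ge\kappa\varepsilon^{3/2}\sqrt{C_2}>C_1 .
\end{equation}
We take $t_n\ge12t_0$. If $R>N$, then $n^2\le CN\ln^3N$ and Eq.~(\ref{main}) holds trivially for small $c$. So we may assume $R\le N$, which also ensures $3t_0\le N$.

If the $T$ mode is preserved for a time $12t_0$, then by convexity $|\xi|$ is nonincreasing on the first half of the interval or nondecreasing on the second. By stationarity and time reversal we may assume, at the cost of a factor $2$ in probability, that it is preserved on $[-3t_0,3t_0]$ with $|\xi|$ nondecreasing. In the $LP$ case $|\xi|$ increases by definition. On a regular trajectory, Eq.~(\ref{rates}) then supplies an $m$-dimensional space $E$ of $\theta$-close solutions with $\kappa k\le r\le Ck$ for $|t|\le2t_0$.

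Now fix the positions at $t=0$. Let $A$ be the set of velocities for which such a space exists and the trajectory is regular, together with its reverse and its speed-ups. Let $p>0$ be the probability of $A$. For $v\in A$, let $G(v)$ be the largest $G(E)$ over the compact set of such spaces, and let $G_0$ be a median of $G(v)$ on $A$. The subsets $A_+$ where $G\ge G_0$ and $A_-$ where $G\le G_0$ each have probability at least $p/2$.

The derivative of $\ln{\rm vol}_E$ is the sum of $r$ over a basis with orthonormal position parts, so it is at least $\kappa k$. Each point of $(1+\sigma)A_+$ therefore carries a growing space with $G(E)\ge G_0+2\kappa k\sigma t_0$. Each point of $-A_-$ carries a decaying space with $G(E')\ge-G_0$. By Eqs.~(\ref{compare}) and (\ref{gain}), any point of the first set differs from any point of the second in more than $2\varepsilon B$ blocks.

This is possible only if $p$ is small. To see it we combine a small rescaling of independent variables, as in Chatterjee's lower bounds on fluctuations \cite{Ch}, with the blowing-up argument for product measures \cite{Ma}. Let $d(v)$ be the least number of blocks that must be changed to bring $v$ into $-A_-$. McDiarmid's inequality \cite{McD} applies to any function of $B$ independent variables that changes by at most $1$ with each of them. It states that a deviation from the mean by $y$ or more, in a given direction, has probability at most $e^{-2y^2/B}$.

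Put $y=[(B/2)\ln(2/p)]^{1/2}$. For the Maxwell distribution, $d=0$ with probability at least $p/2$, so the mean of $d$ is at most $y$. For the distribution rescaled by $1+\sigma$, $d>2\varepsilon B$ with probability at least $p/2$, so the mean is at least $2\varepsilon B-y$.

The relative entropy of the rescaled distribution is $\sigma+\sigma^2/2-\ln(1+\sigma)\le\sigma^2$ for each velocity component, and so at most $4R\sigma^2=2\varepsilon^2$ for each block. By Pinsker's inequality the two distributions can be coupled so that each block differs with probability at most $\varepsilon$. The two means of $d$ thus differ by at most $\varepsilon B$. Hence $\varepsilon B\le2y$, that is,
\begin{equation}
p\le2e^{-\varepsilon^2B/2}.
\end{equation}
Finally, $B\ge cNk^2/V^2\ge cn^2/(N\ln^3N)$. Averaging over the positions, and restoring the irregular trajectories and the factor $2$, proves Eq.~(\ref{main}).

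For $n$ equal to a large multiple of $\sqrt N\ln^{3/2}N$, the bound (\ref{main}) is below $1/2$ and $t_n<N$. Define $n_{max}$ as the largest number such that each $T$ mode with $n\le n_{max}$ is preserved for a time $N$ with probability at least $1/2$. Then
\begin{equation}\label{nmax}
n_{max}\le C\sqrt N\ln^{3/2}N .
\end{equation}
The same holds for the $LP$ pairs. The threshold wave number thus tends to zero as $N$ grows. These conclusions also hold at fixed energy $N$. Indeed, slowing a trajectory by a factor of at most $2$ only lengthens the life of a mode, with $\kappa$ replaced by $\kappa/2$, and the resulting energies have canonical probability at least $1/3$.

We now turn to the exponents. Since a preserved sinusoidal shape is not available for most mode numbers, we want a formula that does not use one. As in Ref.~\cite{CTM}, we suppose for this part that the only zero exponents are the four due to symmetry. Number the $D=2N-2$ positive exponents from the inside, $\lambda_1\le\dots\le\lambda_D$, and let $(q_i,p_i)$ be their orthonormal Gram-Schmidt vectors. The vectors with $i\ge l$ span a subspace that is carried by the dynamics and has volume growth rate $\lambda_l+\dots+\lambda_D$.

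All $D$ vectors span the space of solutions that decay as $t\to-\infty$. On this space the conserved quantities $\sum_j\eta_{yj}$ and $v\cdot\eta$ vanish, and hence so do $\sum_j\xi_{yj}$ and $v\cdot\xi$. The symplectic form vanishes as well, and Eq.~(\ref{energy}) gives $\xi\cdot\eta\ge0$ and $\xi\ne0$. The relations
\begin{equation}
Uq_i=p_i,\qquad i=1,\dots,D,
\end{equation}
therefore define a symmetric matrix $U\ge0$ on the span of the $q_i$. It is Sinai's curvature operator \cite{S70}, read off from the vectors at a single instant.

The exact inside-out procedure is as follows. {\it Form $z_i=q_i+Up_i$, and orthonormalise $z_1,z_2,\dots$ in this order to obtain $\hat z_1,\hat z_2,\dots$. Then for every $i$}
\begin{equation}\label{exact}
\lambda_i=\langle\hat z_i\cdot U\hat z_i\rangle ,
\end{equation}
where the brackets denote the time average.

To prove this, note that $z_i\cdot q_j=q_i\cdot q_j+p_i\cdot p_j=\delta_{ij}$. So $\hat z_l,\dots,\hat z_D$ is an orthonormal basis for the span of $q_l,\dots,q_D$. Collisions act isometrically on position parts, and $\dot\xi=U\xi$ in free flight. The position volume of this subspace therefore has logarithmic derivative $\sum_{i\ge l}\hat z_i\cdot U\hat z_i\ge0$. It differs from the full volume by a factor between $1$ and $(1+\|U\|^2)^{D/2}$. By Birkhoff's theorem, $\|U\|$ is bounded along a sequence of times tending to infinity whose successive ratios tend to $1$. Since the position volume is monotone, the two volumes have the same growth rate. Subtracting the results for $l$ and $l+1$ gives Eq.~(\ref{exact}). Its sum over all $i$ is the classical trace formula for the entropy of a billiard \cite{C97}.

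The estimates of Ref.~\cite{CTM} amount to $\lambda_i\approx\langle q_i\cdot p_i\rangle$, evaluated on the assumed shapes. Let $Q_l$ and $P_l$ be the matrices with columns $q_1,\dots,q_l$ and $p_1,\dots,p_l$. {\it For every $l$,}
\begin{equation}\label{bounds}
\sum_{i\le l}\langle q_i\cdot p_i\rangle\le\big\langle{\rm tr}\,(Q_l^TQ_l)^{-1}Q_l^TP_l\big\rangle\le\sum_{i\le l}\lambda_i .
\end{equation}
The middle term uses only the $l$ innermost vectors, and is always at least as accurate as the left one.

Both inequalities hold before averaging, with Eq.~(\ref{exact}) on the right. The first follows from $Q_l^TQ_l\le1$ and $Q_l^TP_l=Q_l^TUQ_l\ge0$. For the second, put $K=\ln(1+U^2)$, and let $\Pi(s)$ be the orthogonal projector onto the range of $e^{sK}Q_l$. Then ${\rm tr}\,U\Pi(0)$ is the middle term. As $z_i=e^Kq_i$, we also have ${\rm tr}\,U\Pi(1)=\sum_{i\le l}\hat z_i\cdot U\hat z_i$. Now $d\Pi/ds=(1-\Pi)K\Pi+\Pi K(1-\Pi)$. In a basis in which $U$ and $K$ are diagonal, with entries $U_a$ and $K_a$, this gives
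\begin{equation}
\frac{d}{ds}{\rm tr}\,U\Pi=\sum_{a,a'}\Pi_{aa'}^2(U_a-U_{a'})(K_a-K_{a'})\ge0 ,
\end{equation}
because $K_a$ increases with $U_a\ge0$. This proves Eq.~(\ref{bounds}).

These results can be set beside the published numbers. Every prediction in the table of Ref.~\cite{CTM} lies below the measured exponent. At $n=6$ the shortfall is $15\%$ for the $T$ mode and more than half for the $LP$ modes. Those entries use fitted amplitudes, but the sign of the error is the one given by Eq.~(\ref{bounds}). The threshold reported there, $n_{max}\approx24$ at $N=200$, can be read as either $0.12N$ or $1.7\sqrt N$. Our constants are not explicit, so Eq.~(\ref{nmax}) conflicts with no finite simulation. It concerns the extrapolation to large $N$.

The threshold result has limits. It is an upper bound, and we have not proved that modes are preserved for $n\ll\sqrt N$. The tolerance $\theta$ is a small constant, and intermittent returns to the wave are not excluded. Growth at a rate of order $k$ is proved for the $T$ modes, but is part of the definition for the $LP$ pairs. Finally, Eq.~(\ref{main}) concerns solutions of the tangent dynamics. It covers all covariant vectors, and the preservation of shape assumed in Ref.~\cite{CTM}. It does not directly constrain the Gram-Schmidt vectors, which are continually corrected by the faster ones, or the steps in the spectrum.

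In conclusion, the error made in preserving a mode through one collision is small for all small $k$, but it cannot be neglected over long times. Thermal fluctuations of the local growth rate break up the wave once $n$ exceeds $\sqrt N$ by a logarithmic factor, so the preserved range of mode numbers is a vanishing fraction of $N$. The exponents are nevertheless determined exactly by the Lyapunov vectors, on both sides of the threshold, through Eq.~(\ref{exact}).

\end{document}
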